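\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\calclayout
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathbf}
\newcommand{\uv}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\g}{\mathbf g}
\newcommand{\W}{\mathbf W}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cl}{\mathscr C_1}
\newcommand{\cu}{\mathscr C_2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of small ball estimates]{A short proof of the small ball estimates for the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uv$ be an $\R^d$-valued solution of
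\[
\partial_t\uv=\tfrac12\,\partial_x^2\uv+\g(t,x,\uv)+\sigma(t,x,\uv)\,\dot\W,
\qquad \uv(0,\cdot)\equiv\mf 0,
\]
on a circle of length $J\ge1$, where $\dot\W$ is space-time white noise, $\g$ is bounded and $\sigma$ is uniformly elliptic. We give a short proof of the small ball estimates of Athreya, Joseph and Mueller. It shows that for small $\eps$ and $T\ge\eps^4$, the probability that $|\uv|\le\eps$ up to time $T$ has logarithm of order $-TJ\eps^{-6}$. Their matching bounds required $\sigma$ to have a small Lipschitz constant, whereas no continuity of $\sigma$ is needed here. The support theorem follows in the same generality.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the probability that a solution of the stochastic heat equation
\begin{equation}\label{eq:she}
\partial_t\uv(t,x)=\frac12\,\partial_x^2\uv(t,x)+\g(t,x,\uv)+\sigma(t,x,\uv)\,\dot\W(t,x)
\end{equation}
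remains uniformly small. Here $x$ ranges over a circle, $\uv$ takes values in $\R^d$, and $\dot\W$ is $d$-dimensional space-time white noise. Athreya, Joseph and Mueller \cite{AJM} bounded this probability from both sides when $\g$ is bounded and $\sigma$ is uniformly elliptic and Lipschitz in $\uv$. We give a much shorter proof, which also removes the Lipschitz assumption and closes the gap between their two bounds. The result is Theorem \ref{th:small-ball}, and the corresponding support theorem is Theorem \ref{th:support}.

Most of the theory of small ball probabilities deals with Gaussian processes; see the survey \cite{LS01}. For linear equations with additive noise one can use that theory, in particular strong local nondeterminism, as in Xiao's lectures in \cite{utah} and the recent work of Hu and Lee \cite{HL26}.

When $\sigma$ depends on $\uv$, the solution is in general not Gaussian. The method of \cite{AJM} is to freeze $\sigma$ on short time intervals. The resulting Gaussian field is handled by inverting a covariance matrix and by the Gaussian correlation inequality, the freezing error is bounded by chaining, and the intervals are joined by the Markov property. This method has been adapted to H\"older seminorms \cite{FJK}, to colored noise \cite{Ch24} and to compact manifolds \cite{Ch26}. Han \cite{Han} applied it to H\"older continuous $\sigma$ and obtained bounds with different powers of $\eps$. He suggested that a proof without Gaussian approximation might give matching powers. On the circle, Theorem \ref{th:small-ball} confirms this.

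\subsection{Main Results}
Fix $J\ge1$ and identify the endpoints of $[0,J]$. We write $|\mf y|$ and $\mf y\cdot\mf z$ for the Euclidean norm and inner product on $\R^d$. Let $(\Omega,\mathcal F,\mathcal F_t,P)$ be a filtered probability space, and let the coordinates of $\dot\W$ be $d$ independent $(\mathcal F_t)$-white noises on $\R_+\times[0,J]$.

The way in which the coefficients depend on the solution will play no role. We therefore let $\g(t,x)\in\R^d$ and $\sigma(t,x)\in\R^{d\times d}$ be any predictable random fields such that
\begin{equation}\label{eq:assume}
|\g(t,x)|\le M,\qquad
\cl|\mf y|\le|\sigma(t,x)\mf y|\le\cu|\mf y|\quad\text{for all }\mf y\in\R^d,
\end{equation}
with constants $M\ge0$ and $\cl,\cu>0$. The transpose $\sigma^{\top}$ has the same singular values as $\sigma$, so it obeys the same bounds. Let $G$ be the heat kernel of $\frac12\partial_x^2$ on the circle, and put
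\begin{align*}
G_t\mf f(x)&=\int_0^JG(t,x-y)\,\mf f(y)\,dy,\\
(G\star\mf F)(t,x)&=\int_0^t\!\int_0^JG(t-s,x-y)\,\mf F(s,y)\,dy\,ds.
\end{align*}
Given a continuous $\mathcal F_0$-measurable initial profile $\uv_0$, we study the continuous version of
\begin{equation}\label{eq:mild}
\begin{split}
\uv(t,x)&=G_t\uv_0(x)+(G\star\g)(t,x)\\
&\quad+\int_0^t\!\int_0^JG(t-s,x-y)\,\sigma(s,y)\,\W(dy\,ds),
\end{split}
\end{equation}
where the last term is a Walsh integral \cite{Wal}. Every mild solution of \eqref{eq:she} has this form, with the fields $\g(t,x,\uv(t,x))$ and $\sigma(t,x,\uv(t,x))$. In \cite{AJM} the drift is bounded and $\sigma$ is symmetric with eigenvalues in $[\cl,\cu]$, so \eqref{eq:assume} holds there.

\begin{thm}\label{th:small-ball}
Let $\uv$ be given by \eqref{eq:mild} with $\uv_0\equiv\mf0$, assume \eqref{eq:assume}, and let $0<\eps\le\eps_0:=(1+M)^{-1/3}$.
\begin{enumerate}
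\item[(a)] For every $a>0$ there is $\mf C_1>0$, depending only on $a$ and $\cl$, such that for all $T\ge a\eps^4$,
\begin{equation}\label{eq:upper}
P\Bigg(\sup_{\substack{0\le t\le T\\x\in[0,J]}}|\uv(t,x)|\le\eps\Bigg)
\le\exp\left(-\mf C_1\frac{TJ}{\eps^6}\right).
\end{equation}
\item[(b)] There is $\mf C_2>0$, depending only on $d,\cl,\cu$, such that for all $T>0$,
\begin{equation}\label{eq:lower}
P\Bigg(\sup_{\substack{0\le t\le T\\x\in[0,J]}}|\uv(t,x)|\le\eps\Bigg)
\ge\exp\left(-\mf C_2\frac{TJ}{\eps^6}\right).
\end{equation}
\end{enumerate}
\end{thm}

In \cite[Theorem 1.1]{AJM}, $\sigma$ is also assumed to be Lipschitz in $\uv$, with constant $\mathscr D$. Part (a) of that theorem gives \eqref{eq:upper} and \eqref{eq:lower}, up to constant prefactors, when $\mathscr D$ is small. Part (b) allows any $\mathscr D$, but replaces $TJ\eps^{-6}$ by
\[
\frac{TJ}{(1+J\mathscr D^2)\eps^6}\ \text{ in \eqref{eq:upper}}
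\qquad\text{and by}\qquad
\frac{TJ^{1+\delta/2}}{\eps^{6+\delta}}\ \text{ in \eqref{eq:lower}},
\]
where $0<\delta<1$. Since $\eps\le1\le J$, Theorem \ref{th:small-ball} implies both parts, subject to one necessary correction. The arXiv version of \cite{AJM} states the upper bounds for all $T>0$, and in that form they are false; see Remark \ref{rem:main}(a).

Our second result uses the class of target profiles from \cite{AJM}.

\begin{defn}
A predictable $\R^d$-valued field $\mf h$ belongs to $\mathcal P\mf C_b^2$ if there is a constant $H$ such that, almost surely, $|\mf h|$, $|\partial_t\mf h|$ and $|\partial_x^2\mf h|$ never exceed $H$.
\end{defn}

\begin{thm}\label{th:support}
Let $\uv$ be given by \eqref{eq:mild}, assume \eqref{eq:assume}, and let $\mf h\in\mathcal P\mf C_b^2$. Suppose that $0<\eps\le\frac23(1+M+2H)^{-1/3}$ and that $\sup_x|\uv_0(x)-\mf h(0,x)|\le\eps/2$ almost surely. Then conclusions \textup{(a)} and \textup{(b)} of Theorem \ref{th:small-ball} hold for $\uv-\mf h$ in place of $\uv$, with new constants $\mf C_1(a,\cl)$ and $\mf C_2(d,\cl,\cu)$.
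\end{thm}

This strengthens \cite[Theorem 1.2]{AJM} in the same way, with the same correction.

\begin{rem}\label{rem:main}
\begin{enumerate}
\item[(a)] No upper bound of the form $C\exp(-cTJ\eps^{-6})$ can hold for all $T>0$ and all small $\eps$. Take $d=J=1$, $\g=0$, $\sigma=1$ and $T=\eps^5$. On $[0,1]^2$ the solution is almost surely H\"older continuous of every order below $1/4$ (see \cite[Chapter 3]{Wal}), in particular of order $2/9$. So $|\uv|\le K\eps^{10/9}$ up to time $T$, for a finite random variable $K$ not depending on $\eps$. The small ball probability therefore tends to $1$ as $\eps\to0$, while $TJ\eps^{-6}\to\infty$. The proof in \cite{AJM} needs $[0,T]$ to contain a full time step, of length $c_0\eps^4$ for a fixed $c_0$. That range is covered by \eqref{eq:upper} with $a=c_0$.
\item[(b)] Uniqueness for \eqref{eq:she} is never used. Both theorems apply to every weak solution, for Borel coefficients obeying the bounds in \eqref{eq:assume}.
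\end{enumerate}
\end{rem}

We now describe the proof. By scaling we may take $\eps=1$. For the upper bound we test $\uv$ against $\lfloor J\rfloor$ bump functions with disjoint supports. This gives orthogonal martingales, which by Knight's theorem are time changes of independent Brownian motions. If $\uv$ stays in the unit ball, then about $TJ$ independent Gaussian increments must all be bounded by a fixed constant.

For the lower bound we make one change of measure, which adds an inward drift of size $(1-|\uv|)^{-8}$, truncated at a high level. Its cost is at most a constant times $TJ$ times the mean square of the drift. At distance $\delta$ from the unit sphere the drift has size $\lambda\approx\delta^{-8}$, while the noise term damped at rate $\lambda$ has size $\lambda^{-1/4}\approx\delta^2$, much less than $\delta$. An energy inequality turns this comparison into a bound on the mean square. The only estimate needed on the noise term is a moment bound at a single point.

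Several ingredients come from earlier work. The scaling, the use of Girsanov's theorem, and the passage from Theorem \ref{th:small-ball} to Theorem \ref{th:support} are adapted from \cite{AJM}. Time change is the classical route to small ball bounds for a single martingale. Our use of Jensen's inequality is the easy half of the Bou\'e--Dupuis variational formula \cite{BD}. That a singular drift can keep the stochastic heat equation away from a level was shown by Mueller \cite{Mue} and by Mueller and Pardoux \cite{MP}. Subtracting a strongly damped noise term before making an energy estimate is familiar from the theory of random attractors \cite{CF}. To our knowledge, the new points are the application of Knight's theorem to this problem and the cost estimate in Lemma \ref{lem:cost}.

Section \ref{sec:red} reduces both theorems to Proposition \ref{prop:key}. Section \ref{sec:prelim} lists the classical results we use and proves two elementary lemmas. Section \ref{sec:proof} proves the proposition and then Theorem \ref{th:small-ball}.

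{\em Convention on constants:} The letter $C$ stands for a finite constant that depends only on $d$ and $\cu$ and need not be the same at each occurrence. We write $C_p$ if it also depends on an exponent $p$.

\section{Reductions and the key proposition}\label{sec:red}

\subsection{Proof of Theorem \ref{th:support}}
Assume Theorem \ref{th:small-ball}, and write $\mf h_0=\mf h(0,\cdot)$. By Duhamel's formula, $\mf h=G_t\mf h_0+G\star(\partial_t\mf h-\frac12\partial_x^2\mf h)$. Hence
\[
\mf w=\uv-\mf h-G_t(\uv_0-\mf h_0)
\]
has the form \eqref{eq:mild}, with zero initial profile and the same $\sigma$. Its drift $\g-\partial_t\mf h+\frac12\partial_x^2\mf h$ is predictable and bounded by $M+2H$. Since $|G_t(\uv_0-\mf h_0)|\le\eps/2$,
\[
\{\sup|\mf w|\le\eps/2\}\subset\{\sup|\uv-\mf h|\le\eps\}\subset\{\sup|\mf w|\le3\eps/2\},
\]
where the suprema are over $[0,T]\times[0,J]$. Apply Theorem \ref{th:small-ball}(b) to the first event, and Theorem \ref{th:small-ball}(a), with $(2/3)^4a$ in place of $a$, to the last. \qed

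\subsection{Reduction to the case $\eps=1$}\label{sec:scaling}
Let $\uv_0\equiv\mf0$ and $\eps\le\eps_0$. Put
\[
J'=\eps^{-2}J,\qquad T'=\eps^{-4}T,\qquad \uv'(t,x)=\eps^{-1}\uv(\eps^4t,\eps^2x).
\]
On the circle of length $J'$, the heat kernel is $\eps^2G(\eps^4t,\eps^2x)$, and $\eps^{-3}\W(\eps^2dx\;\eps^4dt)$ is a white noise for the filtration $(\mathcal F_{\eps^4t})$. A change of variables shows that $\uv'$ satisfies \eqref{eq:mild} on this circle, with coefficients
\[
\eps^3\g(\eps^4t,\eps^2x)\qquad\text{and}\qquad\sigma(\eps^4t,\eps^2x).
\]
The new drift is bounded by $1$, the constants $\cl,\cu$ are unchanged, and $J'\ge1$. Moreover, $|\uv|\le\eps$ up to time $T$ if and only if $|\uv'|\le1$ up to time $T'$.

\subsection{Key proposition}
For $T>0$ let
\[
D=[0,T]\times[0,J],\qquad A=\{|\uv(t,x)|\le1\text{ for all }(t,x)\in D\}.
\]

\begin{prop}\label{prop:key}
Let $\uv$ be given by \eqref{eq:mild} with $\uv_0\equiv\mf0$ and $J\ge1$, and assume \eqref{eq:assume} with $M=1$.
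\begin{enumerate}
\item[(a)] If $T\ge a>0$, then $P(A)\le e^{-\mf C_1TJ}$, where $\mf C_1=\mf C_1(a,\cl)>0$.
\item[(b)] If $T>0$, then $P(A)\ge e^{-\mf C_2TJ}$, where $\mf C_2=\mf C_2(d,\cl,\cu)<\infty$.
\end{enumerate}
\end{prop}

\section{Preliminaries}\label{sec:prelim}

Besides the Burkholder--Davis--Gundy inequality and the stochastic Fubini theorem \cite[Theorem 2.6]{Wal}, we use three classical results.

\smallskip\noindent
{\em The weak form} \cite[Chapter 3]{Wal}. If $\uv$ satisfies \eqref{eq:mild} with $\uv_0\equiv\mf0$, and $\phi$ is smooth on the circle, then almost surely, for all $t$,
\begin{equation}\label{eq:weak}
\int_0^J\phi\,\uv(t,\cdot)\,dx
=\int_0^t\!\int_0^J\Big(\frac12\phi''\uv+\phi\,\g\Big)dx\,ds
+\int_0^t\!\int_0^J\phi\,\sigma\,\W(dx\,ds).
\end{equation}

\smallskip\noindent
{\em Knight's theorem} \cite[Theorem V.1.9]{RY}. Let $X_1,\dots,X_m$ be continuous local martingales starting at $0$, with $\langle X_j\rangle_\infty=\infty$ for all $j$ and $\langle X_i,X_j\rangle=0$ for $i\ne j$. Then $X_j(t)=B_j(\langle X_j\rangle_t)$ for independent standard Brownian motions $B_1,\dots,B_m$.

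\smallskip\noindent
{\em Girsanov's theorem} \cite[Theorem 10.14]{DPZ}. If $\mf f$ is a bounded predictable $\R^d$-valued field, then
\begin{equation}\label{eq:girsanov}
\frac{dQ}{dP}=\exp\left(\int_D\mf f\cdot\W(dx\,dt)-\frac12\int_D|\mf f|^2\,dx\,dt\right)
\end{equation}
defines a probability measure, under which $\widetilde\W(dx\,dt)=\W(dx\,dt)-\mf f\,dx\,dt$ is a $d$-dimensional $(\mathcal F_t)$-white noise on $D$.

\subsection{A Heat Equation Estimate}
For $\mf z\in\R^d$ let $\hat{\mf z}=\mf z/|\mf z|$, with $\hat{\mf 0}=\mf0$. The following energy inequality is deterministic.

\begin{lem}\label{lem:energy}
Let $\chi:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. If $\mf F\in L^2(D;\R^d)$ and $\vv=G\star\mf F$, then
\[
\int_D\chi(|\vv|)\,\hat\vv\cdot\mf F\,dx\,dt\ge0.
\]
\end{lem}

\begin{proof}
The function $\psi(\mf z)=\int_0^{|\mf z|}\chi(r)\,dr$ is smooth, convex and nonnegative, and its gradient $\chi(|\mf z|)\hat{\mf z}$ is Lipschitz. If $\mf F$ is smooth, then $\mf F=\partial_t\vv-\frac12\partial_x^2\vv$ and $\vv(0,\cdot)=\mf0$. Integration by parts on the circle gives
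\[
\int_D\nabla\psi(\vv)\cdot\mf F\,dx\,dt
=\int_0^J\psi(\vv(T,x))\,dx+\frac12\int_D\partial_x\vv\cdot\nabla^2\psi(\vv)\,\partial_x\vv\,dx\,dt\ge0.
\]
The map $\mf F\mapsto G\star\mf F$ is bounded on $L^2(D;\R^d)$ and $\nabla\psi$ is Lipschitz, so the left side is continuous in $\mf F\in L^2(D;\R^d)$. The general case follows by density.
\end{proof}

\subsection{A Noise Term Estimate}
For $\lambda\ge0$ let $\N_\lambda$ be the continuous version of the damped noise term
\begin{equation}\label{eq:N}
\N_\lambda(t,x)=\int_0^t\!\int_0^Je^{-\lambda(t-s)}G(t-s,x-y)\,\sigma(s,y)\,\W(dy\,ds).
\end{equation}

\begin{lem}\label{lem:noise}
For $\lambda\ge1$, $p\ge2$ and $(t,x)\in D$,
\begin{equation}\label{eq:moment}
E|\N_\lambda(t,x)|^p\le C_p\,\lambda^{-p/4}.
\end{equation}
Moreover, almost surely,
\begin{equation}\label{eq:resolvent}
\N_0=\N_\lambda+\lambda\,G\star\N_\lambda\quad\text{on }D.
\end{equation}
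\end{lem}

\begin{proof}
By Parseval's identity, comparison of a sum with an integral, and $J\ge1$,
\[
\int_0^JG(s,y)^2\,dy=\frac1J\sum_{k\in\mathbb Z}e^{-(2\pi k/J)^2s}\le1+\frac1{\sqrt{4\pi s}}.
\]
For fixed $(t,x)$, each coordinate of $\N_\lambda(t,x)$ is thus the terminal value of a continuous martingale whose quadratic variation is at most
\[
\cu^2\int_0^\infty e^{-2\lambda s}\Big(1+\frac1{\sqrt{4\pi s}}\Big)ds
=\cu^2\Big(\frac1{2\lambda}+\frac1{\sqrt{8\lambda}}\Big)\le\cu^2\lambda^{-1/2}.
\]
The Burkholder--Davis--Gundy inequality gives \eqref{eq:moment}. By the stochastic Fubini theorem and the semigroup property of $G$,
\[
\lambda(G\star\N_\lambda)(t,x)
=\int_0^t\!\int_0^J\Big(\int_s^t\lambda e^{-\lambda(r-s)}dr\Big)G(t-s,x-y)\,\sigma(s,y)\,\W(dy\,ds).
\]
The inner integral equals $1-e^{-\lambda(t-s)}$, which gives \eqref{eq:resolvent}.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}

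\subsection{Proof of Proposition \ref{prop:key}(a)}
Fix a smooth function $\phi$ supported in $(0,1)$ with $\int\phi^2=1$, so that $\int|\phi|\le1$. Let $\kappa=1+\frac12\int|\phi''|$. For $1\le j\le\lfloor J\rfloor$ put $\phi_j(x)=\phi(x-j+1)$, and let $X_j(t)$ be the first coordinate of
\[
\int_0^t\!\int_0^J\phi_j(x)\,\sigma(s,x)\,\W(dx\,ds).
\]
By \eqref{eq:weak} and $|\g|\le1$, on the event $A$ we have
\begin{equation}\label{eq:increment}
|X_j(t)-X_j(s)|\le2+\kappa(t-s),\qquad0\le s\le t\le T.
\end{equation}

The $\phi_j$ have disjoint supports, so $\langle X_i,X_j\rangle=0$ for $i\ne j$. With $\mf e_1$ the first coordinate vector, we also have
\[
\langle X_j\rangle_t-\langle X_j\rangle_s
=\int_s^t\!\int_0^J\phi_j(x)^2\,|\sigma(r,x)^\top\mf e_1|^2\,dx\,dr\ge\cl^2(t-s).
\]
For $k\ge0$ let $\tau_{j,k}$ be the time at which $\langle X_j\rangle$ reaches $k\cl^2a$. Then $\tau_{j,k}-\tau_{j,k-1}\le a$, and hence $\tau_{j,k}\le ka$. By Knight's theorem, the random variables
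\[
\xi_{j,k}=X_j(\tau_{j,k})-X_j(\tau_{j,k-1}),\qquad
1\le j\le\lfloor J\rfloor,\quad1\le k\le\lfloor T/a\rfloor,
\]
are independent centered Gaussians of variance $\cl^2a$. On $A$, \eqref{eq:increment} gives $|\xi_{j,k}|\le2+\kappa a$ for all of them. The number $\rho=P(|\xi_{1,1}|\le2+\kappa a)<1$ depends only on $a$ and $\cl$. Since $\lfloor r\rfloor\ge r/2$ for $r\ge1$,
\[
P(A)\le\rho^{\lfloor J\rfloor\lfloor T/a\rfloor}\le\rho^{TJ/(4a)}.
\]
This is the claim, with $\mf C_1=(4a)^{-1}\log(1/\rho)$. \qed

\subsection{Proof of Proposition \ref{prop:key}(b)}
Fix $n\ge1$. With the convention $0^{-8}=\infty$, define the predictable fields
\[
b=b_n=\min\big\{n,\,(1-|\uv|)_+^{-8}\big\},\qquad
\mf f=-\sigma^{-1}(\g+b\,\hat\uv).
\]
Then $1\le b\le n$ and $|\mf f|\le2b/\cl$. Let $Q$ and $\widetilde\W$ be given by Girsanov's theorem for this $\mf f$, and define $\widetilde\N_\lambda$ by \eqref{eq:N} with $\widetilde\W$ in place of $\W$. Since $\g+\sigma\mf f=-b\,\hat\uv$, equation \eqref{eq:mild} becomes
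\begin{equation}\label{eq:underQ}
\uv=\widetilde\N_0-G\star(b\,\hat\uv)\quad\text{on }D.
\end{equation}
No new equation has to be solved here, as $\uv$ and $\sigma$ are the same random fields as before. In particular $\sigma$ is still predictable and satisfies \eqref{eq:assume}, so Lemma \ref{lem:noise} applies to $\widetilde\N_\lambda$ under $Q$.

Let $\mu$ be the probability measure $Q\otimes\frac{dx\,dt}{TJ}$ on $\Omega\times D$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. The next lemma bounds the mean square of the drift, uniformly in $n$, $T$ and $J$.

\begin{lem}\label{lem:cost}
There is a constant $C_0=C_0(d,\cu)$ such that $\|b\|^2\le C_0$.
\end{lem}

\begin{proof}
We will show that
\begin{equation}\label{eq:tail}
\mu(b>\delta^{-8})\le C\,\|b\|\,\delta^{24},\qquad0<\delta\le\tfrac15.
\end{equation}
This says that $\mu(b>s)\le C\|b\|s^{-3}$ for $s\ge5^8$, and so
\[
\|b\|^2=\int_0^\infty2s\,\mu(b>s)\,ds\le5^{16}+C\|b\|.
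\]
Since $\|b\|\le n<\infty$, the lemma follows.

In proving \eqref{eq:tail} we may assume that $\delta^{-8}<n$, since otherwise the left side is zero. Then $\{b>\delta^{-8}\}=\{|\uv|>1-\delta\}$. Put
\[
\lambda=(4\delta)^{-8}\in[1,n],\qquad\Z=\widetilde\N_\lambda,\qquad\vv=\uv-\Z,\qquad
S=\{|\Z|>\delta\}\subset\Omega\times D.
\]
By \eqref{eq:moment} with $p=2$ and $p=48$, and Markov's inequality,
\begin{equation}\label{eq:bad}
\|\Z\|\le C,\qquad\mu(S)\le C\delta^{-48}\lambda^{-12}\le C\delta^{48}.
\end{equation}

By \eqref{eq:underQ} and \eqref{eq:resolvent}, $\vv=G\star(\lambda\Z-b\,\hat\uv)$. Choose $\chi$ as in Lemma \ref{lem:energy}, equal to $0$ on $[0,1-3\delta]$ and to $1$ on $[1-2\delta,\infty)$, and set
\[
R=\chi(|\vv|)\,\hat\vv\cdot\Big(\frac b\lambda\,\hat\uv-\Z\Big).
\]
Then $|R|\le b+|\Z|$. Applying Lemma \ref{lem:energy} to each sample path, with $\mf F=\lambda\Z-b\,\hat\uv$, and taking expectations, we obtain
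\begin{equation}\label{eq:Rmean}
\int R\,d\mu\le0.
\end{equation}

On the other hand, we claim that
\begin{equation}\label{eq:Rpoint}
2R\ \ge\ \chi(|\vv|)\ \ge\ \mf 1\{|\uv|>1-\delta\}\qquad\text{on }S^c.
\end{equation}
On $S^c$ we have $|\uv-\vv|\le\delta$. So $|\uv|>1-\delta$ implies $|\vv|>1-2\delta$, which gives the second inequality. The first is trivial unless $|\vv|>1-3\delta$. In that case $|\uv|>1-4\delta$, and hence $b\ge\lambda$. Also $|\vv|>1-3\delta\ge2\delta\ge2|\uv-\vv|$, so the angle between $\uv$ and $\vv$ is at most $\pi/6$. Therefore
\[
\hat\vv\cdot\Big(\frac b\lambda\,\hat\uv-\Z\Big)\ge\frac{\sqrt3}2-\frac15>\frac12,
\]
which proves \eqref{eq:Rpoint}.

Using \eqref{eq:Rpoint}, then \eqref{eq:Rmean}, and then the Cauchy--Schwarz inequality, we get
\begin{align*}
\mu(|\uv|>1-\delta)
&\le\mu(S)+2\int_{S^c}R\,d\mu\\
&\le\int_S(1+2|R|)\,d\mu
\le\big(1+2\|b\|+2\|\Z\|\big)\,\mu(S)^{1/2}.
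\end{align*}
By \eqref{eq:bad} and $\|b\|\ge1$, this gives \eqref{eq:tail}.
\end{proof}

We return to Proposition \ref{prop:key}(b). Let $Y_n=\int_Db_n^2\,dx\,dt$. Lemma \ref{lem:cost} says that $E_QY_n\le C_0TJ$. Writing \eqref{eq:girsanov} in terms of $\widetilde\W$ gives
\[
E_Q\log\frac{dQ}{dP}
=E_Q\left[\int_D\mf f\cdot\widetilde\W(dx\,dt)+\frac12\int_D|\mf f|^2\,dx\,dt\right]
\le\frac2{\cl^2}\,E_QY_n,
\]
because the stochastic integral has mean zero and $|\mf f|\le2b_n/\cl$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
E_P\,e^{-Y_n}=E_Q\exp\Big(-Y_n-\log\frac{dQ}{dP}\Big)\ge e^{-\mf C_2TJ},
\end{equation}
where $\mf C_2=(1+2\cl^{-2})C_0$ does not depend on $n$.

Now let $n\to\infty$. On $A^c$, continuity of $\uv$ implies that $|\uv|>1$ on a subset of $D$ of positive Lebesgue measure. There $b_n=n$, so $Y_n\to\infty$ on $A^c$. By \eqref{eq:jensen} and bounded convergence,
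\[
e^{-\mf C_2TJ}\le P(A)+E_P\big[e^{-Y_n}\mf 1_{A^c}\big]\longrightarrow P(A).
\]
This proves part (b). \qed

\subsection{Proof of Theorem \ref{th:small-ball}}
Apply Proposition \ref{prop:key} to the field $\uv'$ of Section \ref{sec:scaling} on $[0,T']\times[0,J']$. We have $T'J'=TJ\eps^{-6}$, and $T'\ge a$ exactly when $T\ge a\eps^4$. Parts (a) and (b) of the proposition thus become \eqref{eq:upper} and \eqref{eq:lower}. \qed

\end{document}
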